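# Global continuation of periodic Lamé functions in chaotic Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic orbits that bifurcate from straight-line librations in the Hénon-Heiles potential, its quartic analogue and the homogeneous quartic oscillator. At their birth these orbits are described by periodic Lamé functions. We prove that, outside the 1:1 resonance, each such function occurs at exactly one parameter value and starts a continuous branch of periodic orbits. The branch extends to infinite energy, or to the end of the range of couplings. Along it the transverse motion keeps the parity and the number of zeros of the Lamé function. After rescaling, the branch ends at a periodic orbit of a homogeneous potential, such as the monkey saddle or $x^2y^2$. The result covers the isochronous bifurcations, the period doublings and all higher resonances.

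## 1. Introduction

A particle librating along a symmetry line of a two-dimensional potential can lose and regain its stability infinitely often as a parameter varies. For the Hénon-Heiles potential, such transitions were studied by Churchill, Pecelli and Rod [1]. Brack, Mehta and Tanaka [2] identified the transverse motion of the new orbits with the periodic Lamé functions classified by Ince [3]. They did so for the Hénon-Heiles potential, its quartic analogue and the homogeneous quartic oscillator.

This identification comes from a linearized equation and is exact only at the bifurcation point. It is stated in [2], on numerical grounds, that the new Hénon-Heiles orbits exist at all higher energies. The statement recurs in [4], where the shortest orbits are computed up to twice the saddle energy. Later analytical work gave perturbation series [5], local bifurcation criteria [6] and asymptotic formulae near the saddle energy [7]. Geometric and symplectic methods yield infinitely many Hénon-Heiles orbits in various energy ranges [8–10], but do not connect them to the Lamé bifurcations. We know of no proof that the bifurcated orbits survive far from their birth.

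In the present paper we give such a proof, for all three potentials and every frequency ratio $p/q\ne1$. We show that each Lamé eigenvalue is crossed once and transversally. We then follow the new orbits by counting their crossings with *all* the symmetry lines. No numerical computation is used.

Continuation by degree and nodal counts goes back to Rabinowitz [11]. Counting zeros of linear combinations of the components is an idea of Bartsch, Dancer and Wang [12]. The work closest in method is that of Li, Miyagaki and Wang [13], on radial solutions of two coupled cubic Schrödinger equations. Our result for the quartic oscillator at finite coupling is a periodic-orbit counterpart of theirs. The two Hénon-Heiles potentials raise further difficulties. Their energy surfaces become non-compact, and both the period and the shape of the parent orbit vary with the parameter.

## 2. Bifurcations of a straight-line librating orbit

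We consider $H=\frac12(\dot x^2+\dot y^2)+V(x,y)$ at energy $E$. With $r^2=x^2+y^2$, the potentials are

$$
\begin{aligned}
V_{\rm HH}&=\tfrac12r^2+x^2y-\tfrac13y^3, & e&=6E,\\
V_{\rm H4}&=\tfrac12r^2-\tfrac14(x^4+y^4)+\tfrac32x^2y^2, & e&=4E,\\
V_{\rm Q4}&=\tfrac14(x^4+y^4)+\tfrac12\epsilon\,x^2y^2, & \epsilon&>-1 .
\end{aligned}
$$

The saddles of HH and H4 lie at $e=1$. The orbit A oscillates along the $y$ axis through the origin, with motion $y_A(t)$ and period $T_A$. In HH and H4 it exists for $0<e<1$.

HH has $N=3$ symmetry lines, and the other two potentials have $N=4$. The lines are given by $\xi_j=0$, where

$$\xi_j=x\cos(j\pi/N)+y\sin(j\pi/N),\qquad j=0,\dots,N-1 .$$

They cut the plane into $2N$ sectors. Since $V$ is even under reflection in each line, every trajectory satisfies

$$\ddot\xi_j+Q_j(x,y)\,\xi_j=0 \tag{1}$$

with polynomials $Q_j$. Hence $\xi_j(t)$ either vanishes identically or has only simple zeros.

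We say that an orbit of period $2\tau$ has **type** $(p,q)$ if, in one period, $x=\xi_0$ has $2p$ zeros and every other $\xi_j$ has $2q$ zeros. We always take $p$ and $q$ coprime. A periodic function with simple zeros has an even number of them per period, so $2\tau$ is then the least period.

The orbit has **class** $(\alpha,\beta)$, with $\alpha,\beta=\pm$, if $x$ has parity $\alpha$ and $y$ has parity $\beta$ about both $t=0$ and $t=\tau$. The choice $\beta=-$ is allowed only for $N=4$. Put $B_+f=\dot f$ and $B_-f=f$. A solution with $B_\alpha x=B_\beta y=0$ at $t=0$ and $t=\tau$ extends by reflection to a periodic orbit of this class. We write $\eta=y(0)$ if $\beta=+$, and $\eta=\dot y(0)$ if $\beta=-$.

Choose the time origin on A so that $B_\beta y_A(0)=0$, and put $\tau=qT_A/2$. The transverse linearized equation is

$$\ddot u+Q\,u=0,\qquad Q=1+2y_A,\quad 1+3y_A^2,\quad \epsilon\,y_A^2 \tag{2}$$

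for HH, H4 and Q4, respectively. In each case it is a Lamé equation [2]. We seek solutions that have parity $\alpha$ about $0$ and $\tau$, and $p$ zeros in $[0,\tau)$. Table 1 shows how the bifurcated orbits of [2] fit into this scheme.

| potential | Lamé function | $(p,q)$ | $\beta$ | examples |
|---|---|---|---|---|
| HH | ${\rm Ec}^{2k},\ {\rm Es}^{2k}$ | $(k,1)$ | $+$ | R$_5$, L$_6$ ($k=2$) |
| HH | ${\rm Ec}^{2k+1},\ {\rm Es}^{2k+1}$ | $(2k+1,2)$ | $+$ | F$_9$, F$_{10}$ ($k=1$) |
| H4, Q4 | ${\rm Ec}^m,\ {\rm Es}^m$, $m\neq1$ | $(m,1)$ | $+$ | R$_5$, L$_6$ ($m=2$) |
| Q4 | algebraic, $n=2k+\frac12$ | $(2k+1,2)$ | $+$ for F, $-$ for P | F$_{10}$, P$_9$ ($k=1$) |

*Table 1. Types of the orbits of Ref. [2].*

By rescaling lengths and time we can fix the energy at 1 and replace $V$ by the potential $W_\lambda$ of Table 2. For HH and H4 the unit of length is $E^{1/N}$ and the unit of time is $E^{1/N-1/2}$.

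| system | $W_\lambda$ | $\lambda$ | range covered |
|---|---|---|---|
| HH | $\frac12\lambda r^2+x^2y-\frac13y^3$ | $E^{-1/3}$ | $e>e_\sigma$ |
| H4 | $\frac12\lambda r^2-\frac14(x^4+y^4)+\frac32x^2y^2$ | $E^{-1/2}$ | $e>e_\sigma$ |
| Q4, $p>q$ | $\frac14\lambda(x^4+y^4)+\frac12x^2y^2$ | $1/\epsilon$ | $\epsilon>\epsilon_\sigma$ |
| Q4, $p<q$ | $\frac14(x^2-y^2)^2+\frac12\lambda x^2y^2$ | $1+\epsilon$ | $-1<\epsilon<\epsilon_\sigma$ |

*Table 2. Scaled potentials, and the ranges covered by a branch born at $e_\sigma$ or $\epsilon_\sigma$.*

**Theorem.** *Let $p$ and $q\ge1$ be coprime, with $p>q$ for HH and H4, and with $p\ge0$, $p\ne q$ for Q4. Fix a class $(\alpha,\beta)$, with $\alpha=+$ if $p=0$, and fix the sign of $\eta$ on the orbit A.*

1. *There is exactly one energy $e_\sigma\in(0,1)$, or for Q4 exactly one coupling $\epsilon_\sigma$, at which (2) has a solution $u_\sigma$ of parity $\alpha$ with $p$ zeros in $[0,\tau)$.*
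2. *An analytic family of periodic orbits of type $(p,q)$ and class $(\alpha,\beta)$ bifurcates there. Over one period, $x=s\,u_\sigma+O(s^3)$ and $y=y_A+O(s^2)$, for small $s>0$.*
3. *This family extends to a continuous path of periodic orbits of the same type and class, which takes every parameter value in the range given in Table 2. In scaled variables, the path ends at a periodic orbit of $W_0$ of the same type and class.*
4. *In HH and H4, every orbit of type $(p,q)$ satisfies $r^2\le e$ and has period $T\le2\pi[p+(N-1)q]$. Along the path, $T\,e^{1/2-1/N}$ tends to a positive limit as $e\to\infty$.*

**Corollary.** *Let $p>q\ge1$ be coprime. At every energy $e\ge1$, HH and H4 each have at least two periodic orbits of type $(p,q)$ that are not related by a symmetry. The same holds at every positive energy for the monkey saddle $x^2y-\frac13y^3$ and for the potential $x^2y^2$.*

Sections 3 and 4 contain the general arguments. Their hypotheses are verified for the three potentials in Secs. 5–7.

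## 3. The phase of the periodic Lamé functions

Let $u$ solve $\ddot u+Qu=0$ with

$$(u,\dot u)(0)=(1,0)\ \text{ if }\alpha=+,\qquad (u,\dot u)(0)=(0,1)\ \text{ if }\alpha=- . \tag{3}$$

Write $u=\rho\sin\theta$ and $\dot u=\rho\cos\theta$, and put $\Theta=\theta(\tau)-\theta(0)$. Since $\dot\theta=\cos^2\theta+Q\sin^2\theta$, the phase crosses multiples of $\pi$ only upwards. Therefore $\Theta=p\pi$ holds exactly when $B_\alpha u(\tau)=0$ and $u$ has $p$ zeros in $[0,\tau)$.

We use the notation $\langle h\rangle=\int_0^\tau h\,u^2\,dt$. Let $\delta$ denote the derivative with respect to a parameter. From $\frac{d}{dt}(\dot u\,\delta u-u\,\delta\dot u)=u^2\,\delta Q$ we get

$$\rho(\tau)^2\,\delta\Theta=\langle\delta Q\rangle+(\dot u^2+Qu^2)\big|_{\tau}\,\delta\tau . \tag{4}$$

We also need a classical identity, valid for any smooth $f(t)$:

$$\frac d{dt}\Big[f\dot u^2-\dot f\,u\dot u+\big(fQ+\tfrac12\ddot f\big)u^2\Big]=\big(\tfrac12\dddot f+2\dot fQ+f\dot Q\big)u^2 . \tag{5}$$

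In the rest of this section $y=y_A$, and a prime means $d/dy$.

**Lemma 1.** *For HH or H4, let $R(y)$ and $S(y)$ be polynomials such that*

$$(S+R')\,\dot y^2-R\,\ddot y=1 \tag{6}$$

*along the orbit A. For H4, let $R$ be odd and $S$ even. Then, at any energy where $\Theta$ is a multiple of $\pi$,*

$$\rho(\tau)^2\,\frac{d\Theta}{dE}=\langle g\rangle,\qquad g=Q'R-2SQ-\tfrac12\ddot S . \tag{7}$$

*Proof.* Put $I(t)=\int_0^tS\,dt$ and $v=I\dot y+R$. By (6), $\dot y\dot v-\ddot yv=1$. Differentiating the energy equation shows that $\partial_Ey$ satisfies the same relation, so $v-\partial_Ey$ is a constant multiple of $\dot y$. Both $v$ and $\partial_Ey$ have parity $\beta$ about $t=0$, whereas $\dot y$ has the opposite parity. Hence $\partial_Ey=v$.

It follows that $\partial_EQ=I\dot Q+Q'R$. Differentiating $B_\beta y(\tau)=0$ gives $I(\tau)=-d\tau/dE$.

Now integrate (5) with $f=I$. Both $u\dot u$ and $\ddot I=S'\dot y$ vanish at the end points, and $I(0)=0$. Thus

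$$\langle I\dot Q\rangle+(\dot u^2+Qu^2)\big|_\tau\,\frac{d\tau}{dE}=-\big\langle 2SQ+\tfrac12\ddot S\big\rangle .$$

Inserting this into (4) gives (7). ∎

As $e\to0$ we have $Q\to1$ and $\tau\to q\pi$, so $\Theta\to q\pi$. As $e\to1$, the orbit spends an arbitrarily long part of $[0,\tau]$ near a saddle, where $Q\ge1$, so $\Theta\to\infty$.

Part 1 of the theorem for HH and H4 therefore follows once we show that $\langle g\rangle>0$ whenever $\Theta$ is a multiple of $\pi$. Each level $p\pi>q\pi$ is then crossed exactly once, with $d\Theta/dE>0$. Rescaling time does not change the direction of such a crossing.

## 4. Continuation of the bifurcated orbits

We now work with $W_\lambda$ at energy 1, for $\lambda$ in an interval $[0,\lambda_*]$. We assume three conditions.

* **(C1)** For each sign of $\eta$, there is exactly one $\lambda\in[0,\lambda_*]$ at which the orbit A exists and has $\Theta=p\pi$. These two values lie in $(0,\lambda_*)$. At both, $d\Theta/d\lambda$ is non-zero and has the same sign.
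* **(C2)** All periodic orbits of type $(p,q)$ with $0\le\lambda\le\lambda_*$ lie in a fixed disc, and there is none at $\lambda=\lambda_*$.
* **(C3)** In each sector, some $Q_j$ satisfies $Q_j\ge\frac12r^{N-2}$.

**Proposition 2.** *If $p\ne q$ and (C1)–(C3) hold, then parts 2 and 3 of the theorem hold.*

*Proof.* We put $x=su$ and solve

$$\ddot u+Q_0(su,y)\,u=0,\qquad \ddot y+\partial_yW_\lambda(su,y)=0 .$$

The initial data for $u$ are (3). Those for $y$ are $B_\beta y(0)=0$ and the value $\eta$. Define

$$F(s,\eta,\tau,\lambda)=\big(H-1,\ B_\beta y(\tau),\ \Theta-p\pi\big).$$

This map is analytic on the open set where $\tau>0$ and the solution exists on $[0,\tau]$. It is even in $s$. Each zero of $F$ gives a $2\tau$-periodic orbit of class $(\alpha,\beta)$ on which $u$ has $2p$ zeros per period.

Consider the zeros of $F$ with $s\ge0$ and $0\le\lambda\le\lambda_*$. Let $Z$ consist of those for which $\xi_1,\dots,\xi_{N-1}$ each have exactly $2q$ zeros per period. Simple zeros persist under perturbation, so $Z$ is open among these zeros of $F$.

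The points of $Z$ with $s>0$ are orbits of type $(p,q)$. A point of $Z$ with $s=0$ is the orbit A traversed $q$ times, with $\Theta=p\pi$. By (C1) there are exactly two such points, $O_+$ and $O_-$, labelled by the sign of $\eta$.

*Step 1: the periods are bounded above and below.* By (C2), the velocities and the $Q_j$ are uniformly bounded on $Z$. Since $\xi_1$ has at least two zeros per period, Sturm comparison gives a positive lower bound for $\tau$.

The trajectory segments of duration 2 and energy 1 in the fixed disc, with $0\le\lambda\le\lambda_*$, form a compact set. None of them rests at the origin. Hence $\int r^{N-2}dt\ge c>0$ on each of them.

Suppose an orbit stays in one open sector for $|t|<L$, where $L>1$. Take $j$ from (C3) and put $\omega=\dot\xi_j/\xi_j$. Then $\dot\omega=-\omega^2-Q_j\le-\omega^2$. As $\omega$ stays finite on $(-L,L)$, this forces $|\omega(\pm1)|\le1/(L-1)$. Therefore

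$$\frac c2\le\int_{-1}^1Q_j\,dt\le\omega(-1)-\omega(1)\le\frac2{L-1},$$

and $L$ is bounded. One period consists of at most $2p+2(N-1)q$ such visits, so $\tau$ is bounded above.

*Step 2: $Z$ is compact.* By (C2) and Step 1, any sequence in $Z$ has a subsequence converging to a zero of $F$. In the limit, each $\xi_j$ with $j\ge1$ either has $2q$ simple zeros per period or vanishes identically.

Suppose that $\xi_j\equiv0$ for some $j\geq1$. The limit orbit then moves along that symmetry line. It does not rest at the origin, because $H=1$. Since $N\ge3$, we can choose $k\notin\{0,j\}$. On the line $\xi_j=0$, the coordinates $x$ and $\xi_k$ are non-zero multiples of each other, and neither vanishes identically on the orbit. But $x=su$ has $2p$ zeros and $\xi_k$ has $2q$ zeros, which contradicts $p\ne q$. So the limit lies in $Z$.

*Step 3: the Jacobians at $O_+$ and $O_-$ have the same sign.* At these points $\partial_\tau F_1=0$, and $\partial_\eta F_1$ has the sign of $\eta$. The derivative $\partial_\tau F_2$ equals $\ddot y(\tau)$ for $\beta=+$ and $\dot y(\tau)$ for $\beta=-$. Its sign is $-\beta(-1)^q\,{\rm sgn}\,\eta$.

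The equations $F_1=F_2=0$ at $s=0$ define the family of A orbits. Eliminating $\eta$ and $\tau$ along this family gives

$${\rm sgn}\det\frac{\partial F}{\partial(\eta,\tau,\lambda)}=-\beta(-1)^q\,{\rm sgn}\frac{d\Theta}{d\lambda}. \tag{8}$$

By (C1), this is non-zero and is the same at both points.

By the implicit function theorem, the zeros of $F$ near $O_\pm$ form a curve on which $\eta$, $\tau$ and $\lambda$ are even analytic functions of $s$. This proves part 2. It also shows that $O_+$ and $O_-$ are end points of $Z$.

*Step 4: the branch reaches $\lambda=0$.* We use two standard results.

* A compact semianalytic set can be triangulated [14]. It therefore has finitely many components, and each is arcwise connected. This applies to $Z$.
* Let $U$ be a bounded, relatively open subset of $[0,\infty)\times\mathbb R^3$. If $F$ is continuous on $\overline U$ and has no zero on the relative boundary of $U$, then the Brouwer degree of $F(s,\cdot)$ on the slice $U_s$ is independent of $s$ [15].

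Let $C$ be the component of $Z$ containing the chosen point $O_\pm$. Suppose that $C$ does not meet $\lambda=0$. By (C1) and (C2), it does not meet $\lambda=\lambda_*$ either. Then $C$ has a bounded neighbourhood $U$ in $\{s\ge0\}$ whose closure lies in the domain of $F$ and contains no zeros outside $C$.

For large $s$ the slice $U_s$ is empty, so the degree is zero. At $s=0$ the degree is $\pm1$ or $\pm2$, by (8). This is a contradiction.

Hence an arc in $Z$ joins the chosen point to $\lambda=0$. We stop it at its first arrival there. An arc cannot pass through an end point of $Z$, so $s>0$ on it except at the start. By continuity, it takes every value of $\lambda$ between the bifurcation value and 0. This is part 3. ∎

*Proof of the corollary from the theorem.* A symmetry relating two orbits of type $(p,q)$ must preserve the $y$ axis, since $p\neq q$. It therefore preserves the class. Moreover, if one orbit has two different classes $(\alpha,\beta)$ and $(\alpha',\beta')$, about possibly different time origins, then composing the two reflections gives

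$$x(t+\tau)=\alpha\alpha'x(t),\qquad y(t+\tau)=\beta\beta'y(t). \tag{9}$$

Let $N=4$. For odd $q$, take the classes $(+,+)$ and $(-,+)$. Equation (9) would make $y$ periodic with period $\tau$, and so $q$ would be even. For even $q$, take $(+,+)$ and $(+,-)$. Equation (9) would likewise make $p$ even. In both cases the two orbits are distinct.

Let $N=3$. An orbit of class $(+,+)$ is at rest exactly at $t=0$ and $t=\tau$, modulo its period. At these times $\xi_1$ and $\xi_2$ are non-zero, by (1). Along the arc starting at $O_\pm$, both $\xi_1(0)$ and $\xi_2(0)$ therefore keep the sign $\pm$. Each of $\xi_1,\xi_2$ has $q$ zeros in $(0,\tau)$. Since $\sqrt3\,y=\xi_1+\xi_2$, the signs of $y(0)$ and $y(\tau)$ are $\pm$ and $\pm(-1)^q$.

For odd $q$, Eq. (9) then shows that this orbit differs from any orbit of class $(-,+)$. For even $q$, the orbits continued from $O_+$ and $O_-$ have their rest points in opposite half-planes, and so are distinct. These arguments include the end points at $\lambda=0$, where homogeneity gives all positive energies. ∎

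## 5. The Hénon-Heiles potential

On the orbit A we have

$$3\dot y^2=e-3y^2+2y^3,\qquad \ddot y=y^2-y,\qquad -\tfrac12<y<1 .$$

Put $\Delta=e(1-e)$. Direct substitution shows that (6) is solved by

$$\Delta\,S=y-e,\qquad \Delta\,R=e+(3-2e)y-2y^2 .$$

Equation (7) then gives

$$2\Delta\,g=8e+9y-17y^2 .$$

This function changes sign on the orbit, so we need further relations. Assume that $\Theta$ is a multiple of $\pi$, and write $\mu_k=\langle y^k\rangle$. We integrate (5) with $f=\dot y$ and with $f=y\dot y$. The boundary terms vanish, and we obtain

$$2e\mu_0-3\mu_1-13\mu_2+14\mu_3=0, \tag{10}$$

$$22e\mu_1-105\mu_3+83\mu_4=0 . \tag{11}$$

We treat two overlapping ranges of energy.

*The range $e>7/8$.* Subtracting (10) from $2\Delta\langle g\rangle$ gives

$$\Delta\langle g\rangle=\langle 3e+6y-2y^2-7y^3\rangle .$$

On $[-\frac12,0]$ this cubic is increasing, so it is at least $3e-\frac{21}8>0$. For $y\ge0$ we use the energy equation to write it as $9\dot y^2+y(1-y)(6+13y)$, which is positive. Hence $\langle g\rangle>0$.

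*The range $e\le112/125$.* Here $y\le\frac45$ on the orbit. Adding three times (10) to $2\Delta\langle g\rangle$ gives

$$\Delta\langle g\rangle=7G,\qquad G=e\mu_0-4\mu_2+3\mu_3 .$$

In terms of $G$, Eq. (10) reads $3\mu_1=2G-5\mu_2+8\mu_3$. Inserting this into (11) yields

$$44e\,G=110e\,\mu_2+(315-176e)\,\mu_3-249\,\mu_4 . \tag{12}$$

Next, integration by parts gives

$$D:=\int_0^\tau(y\dot u-\dot yu)^2dt=\langle 3\dot y^2+2y\ddot y+y^2Q\rangle=G+3\mu_3 .$$

We split $315-176e=88e+3(105-88e)$ in (12) and use $3\mu_3=D-G$ in the second part. The result is

$$(105-44e)\,G=(105-88e)\,D+\big\langle y^2(110e+88ey-249y^2)\big\rangle . \tag{13}$$

By the energy equation,

$$110e+88ey-249y^2=66(5+4y)\,\dot y^2+y^2(81+44y-176y^2).$$

The last quadratic is concave. It equals $15$ at $y=-\frac12$ and $\frac{89}{25}$ at $y=\frac45$, so it is positive on the orbit. Since $D\ge0$, Eq. (13) gives $G>0$.

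As $7/8<112/125$, we have $\langle g\rangle>0$ for all $0<e<1$. This proves part 1. It also gives (C1) for any sufficiently large $\lambda_*$, because the orbit A does not exist for $e\ge1$ or at $\lambda=0$.

We turn to (C2). We keep $N$ general, since the same argument will serve for H4. For $W_\lambda=\frac12\lambda r^2+W_0$, with $W_0$ homogeneous of degree $N$, the virial identity reads

$$\tfrac12\frac{d^2r^2}{dt^2}=\Big(\frac N2+1\Big)(\dot x^2+\dot y^2)+\Big(\frac N2-1\Big)\lambda r^2-NH . \tag{14}$$

At the maximum of $r$ on a periodic orbit with $H=1$, this gives $\lambda r^2\le2N/(N-2)$. In the original variables, that is the bound $r^2\le e$.

For large $\lambda$ the orbit is therefore small, and $|Q_j-\lambda|\le1$ on it for all $j$. Sturm comparison then gives $p/q\le\sqrt{(\lambda+1)/(\lambda-1)}$. This fails for large $\lambda$, so we can choose $\lambda_*$ such that no orbit of type $(p,q)$ exists there.

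We still need a bound on $r$ that is uniform down to $\lambda=0$. Suppose there are periodic orbits $z_n=(x_n,y_n)$ whose maximal radii $r_n=|z_n(0)|$ tend to infinity. The functions

$$r_n^{-1}z_n\big(r_n^{1-N/2}t\big)$$

solve the equations with parameter $\lambda_nr_n^{2-N}\to0$ and energy $r_n^{-N}\to0$. They are uniformly bounded, and so are their velocities. A subsequence converges to a trajectory of $W_0$ with zero energy, defined for all $t$, with $r\le1=r(0)$.

By (14), $r^2$ is convex on this trajectory. Being bounded, it is constant, and then (14) shows that the velocity vanishes. This is impossible, because $|\nabla W_0|=r^{N-1}=1$ there. So (C2) holds.

Finally, every sector is equivalent by symmetry to one adjacent to the positive $y$ axis. There $y\ge r/2$, so $Q_0=\lambda+2y\ge\lambda+r$. This is (C3), and Proposition 2 gives parts 2 and 3.

In the original variables, the same inequality gives $Q_0\ge1$. Each visit to a sector therefore lasts at most a time $\pi$, and $T\le\pi[2p+2(N-1)q]$. The scaled period converges at the end of the path, and the unit of time is $E^{1/N-1/2}$. This completes part 4.

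## 6. The quartic Hénon-Heiles potential

Here the orbit A obeys

$$2\dot y^2=e-2y^2+y^4,\qquad \ddot y=y^3-y,\qquad |y|<1 .$$

With $\Delta=e(1-e)$ as before, Eq. (6) is solved by

$$\Delta\,S=y^2-e,\qquad \Delta\,R=y\,(2-e-y^2).$$

These polynomials have the parities required in Lemma 1. From (7) we find

$$\tfrac23\Delta\,g=e+8y^2-9y^4=2\dot y^2+10y^2(1-y^2)>0 .$$

Part 1 and (C1) follow at once.

The limiting potential again satisfies $|\nabla W_0|=r^{N-1}$, now with $N=4$. The proof of (C2) in Sec. 5 thus applies unchanged.

Every sector is equivalent to one in which $|x|\le|y|$. There

$$Q_0=\lambda-x^2+3y^2\ge\lambda+r^2 .$$

This gives (C3), and hence parts 2 and 3. Part 4 follows as in Sec. 5.

## 7. The homogeneous quartic oscillator

At fixed energy, the orbit A does not depend on $\epsilon$. Equation (4) therefore reduces to

$$\rho(\tau)^2\,\frac{d\Theta}{d\epsilon}=\langle y_A^2\rangle>0 .$$

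At $\epsilon=0$ we have $\Theta=0$ for $\alpha=+$, and $0<\Theta<\pi/2$ for $\alpha=-$. Moreover, $\Theta\to\infty$ as $\epsilon\to\infty$. This proves part 1, with $\epsilon_\sigma\ge0$.

At $\epsilon=1$, the function $y_A$ itself solves (2), and it has $2q$ zeros per period. Sturm comparison shows that $\epsilon_\sigma>1$ for $p>q$ and $\epsilon_\sigma<1$ for $p<q$.

We let $\lambda_*$ correspond to $\epsilon=1$, so that $\lambda_*=1$ for $p>q$ and $\lambda_*=2$ for $p<q$. For $p>q$ there is no orbit A at $\lambda=0$, since the motion along the axis is free. Thus (C1) holds in both cases.

At $\lambda=\lambda_*$ the potential is $r^4/4$, and all the equations (1) coincide. By Sturm's separation theorem, their non-trivial periodic solutions have equal numbers of zeros. So there is no orbit of type $(p,q)$ at $\lambda_*$.

For the remaining conditions, put $(a,b)=(x,y)$ if $p>q$, and $(a,b)=(\xi_1,\xi_3)$ if $p<q$. In both cases

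$$W_\lambda=\kappa\Big[\tfrac14\nu\,(a^4+b^4)+\tfrac12a^2b^2\Big],\qquad 1\le\kappa\le2,\quad 0\le\nu\le1 .$$

In the first case $\kappa=1$ and $\nu=\lambda$. In the second, $\kappa=2-\lambda/2$ and $\nu=\lambda/(4-\lambda)$.

The coefficient in Eq. (1) for $a$ is at least $b^2$, and that for $b$ is at least $a^2$. In each sector one of $a^2$, $b^2$ is at least $r^2/2$ throughout. This gives (C3).

On an orbit of type $(p,q)$, each of $a$ and $b$ has between $2$ and $2\max(p,q)$ zeros per period. Since $W_\lambda\ge0$, the speed is at most $\sqrt2$. Let $M=\max|b|$. Because $b$ has a zero, one period contains an interval of length at least $M/(2\sqrt2)$ on which $|b|\ge M/2$.

By Sturm comparison, $a$ has at least $M^2/(4\sqrt2\,\pi)-1$ zeros in that interval. Hence

$$M^2\le4\sqrt2\,\pi\,[\,2\max(p,q)+1\,].$$

The same bound holds for $\max|a|$. It includes $\lambda=0$, where the energy surface is unbounded. Thus (C2) holds, and Proposition 2 completes the proof of the theorem. ∎

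## 8. Summary and conclusions

We have shown that each periodic Lamé function with $p/q\neq1$, in the three potentials of Ref. [2], starts a global branch of periodic orbits. In particular, all the bifurcated Hénon-Heiles orbits R$_\sigma$, L$_\sigma$ and F$_\sigma$ can be continued to every energy above their bifurcation, and they remain in the disc $r^2\le e$. This proves the persistence asserted in [2,4] and extends it to the higher resonances.

Two features of a Lamé function survive along the whole branch: its parity and its number of zeros. The period does not survive. It is nearly constant in the "frozen" approximation of [2,7], but along the branch it eventually decreases like $e^{-1/6}$ in HH and like $e^{-1/4}$ in H4.

The branches end at periodic orbits of homogeneous potentials. The Lamé polynomials and algebraic Lamé functions of the quartic oscillator with $p\ne q$ are in this way connected to periodic orbits of the $x^2y^2$ potential.

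We have not shown that the parameter varies monotonically along a branch, or that the orbit of a given type and class is unique. Folds and secondary bifurcations may occur. The theorem shows that they cannot prevent the continuation.
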